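\documentclass[11pt]{article}
\usepackage{fullpage, cite, dsfont, amsmath, amssymb}

\newcommand{\id}{\mathds{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\sect}[1]{\S\ref{#1}}
\newcommand{\E}{\langle E\rangle}
\newcommand{\fc}{f_{\mathrm{clock}}}

\title{Unbounded clock speed at vanishing energy\\ with bounded interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jordan showed that a time-independent local Hamiltonian can execute $G$ gates in a time $T$ while the energy above the ground state $\E$ and the energy uncertainty $\Delta E$ are both $O(1/T)$. With interactions of bounded strength his construction needs $T\sim G^2$, and he asked whether the clock speed $G/T$ can diverge while $\E$, $\Delta E$ and the interaction strength all stay bounded. Here we reduce the time to $O(GD\log G)$ for every circuit of depth $D$. More generally, up to a logarithmic factor, we achieve any $T\gtrsim D$ with $\E=O(GD/T^2+1/T)$ and $\Delta E=O(1/T)$. Hence, whenever $G/D\to\infty$, the clock speed can diverge while $\E$ and $\Delta E$ both tend to zero. For one-dimensional circuits of at least logarithmic depth the logarithmic factor is absent, and the Hamiltonian is 4-local on a two-dimensional lattice. We prove matching lower bounds on $T$, $\E$ and $\Delta E$ for all time-independent Hamiltonians that couple with bounded strength to black-box gates.
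\end{abstract}

\section{Introduction}
\label{sec:intro}

Two well-known inequalities limit how soon an isolated quantum system can reach an orthogonal state. In units where $\hbar=1$, the Mandelstam-Tamm \cite{MT45} and Margolus-Levitin \cite{ML98} bounds are
\begin{equation}
\label{qsl}
T_\perp\geq\frac{\pi}{2\Delta E},\qquad T_\perp\geq\frac{\pi}{2\E},
\end{equation}
where $\Delta E$ is the standard deviation of the energy and $\E$ is its mean, measured from the ground state. These bounds have often been charged once per logic gate \cite{Lloyd00}. Jordan \cite{J17} showed that they need only be paid once per computation. By sending a broad wavepacket along a Feynman-Kitaev clock \cite{F85, KSV02}, he executed $G$ gates with $\E,\Delta E=O(1/T)$. The clock speed $\fc=G/T$ then exceeds both energy scales by a factor of order $G$. (See also \cite{S18}.)

The resulting computer is nevertheless slow. With terms of unit norm it runs for a time of order $G^2$. A faster wavepacket costs $\E\sim G^2/T^2$, so $\fc\sim\sqrt{\E}$, and the clock speed vanishes along with the energy. A second construction in \cite{J17} reaches constant clock speed with $\Delta E=O(1/G)$, but it operates far from the ground state. Jordan left open whether $\fc$ can be unbounded when $\E$, $\Delta E$ and the interaction strength are all bounded. We say that a Hamiltonian has \emph{bounded interactions} if each term has norm $O(1)$ and each qubit appears in $O(1)$ terms.\footnote{Without the second condition the question is trivial. Adding $m$ ancillas in the state $\ket{1}$ and using $\sum_{i=1}^m\ket{1}\bra{1}_i\otimes H$ multiplies $H$ by $m$ without increasing the norm of any term.}

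Later speedups use other resources. Yin \cite{Y25} runs circuits in less time than their depth using time-dependent all-to-all couplings. Woods \cite{W24} raises the gate frequency with squeezed control states, in a setting where the frequency is at most proportional to the energy. Zlokapa and Somma \cite{ZS24} use a serial clock at energy $O(1/G^2)$ to prove lower bounds on Hamiltonian simulation. The work closest to ours replaces the global clock by many local ones. This idea is due to Margolus \cite{M90}, who obtained steady parallel computation in one dimension. It was developed into the space-time circuit-to-Hamiltonian construction in \cite{MMC01, Jan07, BT14, GTV15, LT16}. To our knowledge, none of this work computes faster than \cite{J17} at vanishing $\E$ with bounded interactions.

Here we do so, and we determine how far the improvement can go. Consider any circuit of $G\geq2$ two-qubit gates and depth $D$ on $n$ qubits, and let
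\begin{equation}
\ell=\min\big\{\sqrt{G/D},\ \log_2 G\big\}.
\end{equation}
Fix an error tolerance $\epsilon>0$, on which constants may depend. For every $T$ above a constant multiple of $\ell D$, we construct a time-independent 5-local Hamiltonian on $O(n+G)$ qubits, with bounded interactions, that executes the circuit in time $T$ with error at most $\epsilon$ and
\begin{equation}
\label{main}
\E=O\!\left(\frac{\ell\, GD}{T^2}+\frac1T\right),\qquad \Delta E=O\!\left(\frac1T\right).
\end{equation}
The energy is measured from the ground state of the full Hilbert space, and the initial state does not depend on the gates. For nearest-neighbor circuits on a line, with $G=\Theta(nD)$ and $D\geq\log n$, the same holds with $\ell$ replaced by 1, and the Hamiltonian is 4-local and spatially local in two dimensions.

Two choices of $T$ are of particular interest. At $T=\ell GD$, the ratios $\fc/\E$ and $\fc/\Delta E$ are of order $G$, as in \cite{J17}, but the time is shorter than $G^2$ by the factor $\nu=G/(\ell D)\geq\sqrt{G/D}$. At $T=G\nu^{-1/4}$,
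\begin{equation}
\label{answer}
\fc=\nu^{1/4},\qquad \E=O(\nu^{-1/2}),\qquad \Delta E=O(G^{-3/4}).
\end{equation}
This answers Jordan's question affirmatively for every family of circuits with $G/D\to\infty$.

The gain comes from executing gates in parallel, and for black-box gates it has to. We prove that any time-independent Hamiltonian coupled with strength at most $J$ to each gate, however complicated it is otherwise, requires in the worst case
\begin{equation}
\label{limit}
T\geq\frac{D}{32J},\qquad \E\geq\max\left\{\frac{GD}{256JT^2},\frac{1}{3T}\right\},\qquad \Delta E\geq\frac{1}{3T}.
\end{equation}
The hard circuits have gates on logarithmically many qubits. On those circuits, for $D\geq\log G$, our construction meets all of \eq{limit} simultaneously up to constant factors.

\section{Basic Construction}
\label{sec:basic}

In this section we build, from bounded interactions on $N$ wires, an exact Feynman clock whose hopping amplitude is about $N/\pi$ rather than 1. The boundary between executed and unexecuted gates is a closed string, whose slopes behave as free fermions on a ring. We put these fermions in their ground state. The only remaining degree of freedom is the total number of executed gates, and it hops at a rate proportional to the length of the string. The string, its encoding by particles and its relation to free fermions are taken from \cite{MMC01, Jan07, BT14, GTV15}. The use of an eigenstate of the forward-step operator to get a steady parallel rate goes back to \cite{M90}. What we add is a Hamiltonian for which this collective motion lies at the very bottom of the spectrum, and a way to drive arbitrary circuits with it.

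Let $N$ be a positive multiple of 4 and let $M\geq4$ be even. Place sites at the points $(j+\frac12,r+\frac12)$ of a torus, with $j\in\mathbb{Z}_N$ and $r\in\mathbb{Z}_M$. The sites with a given first coordinate form a \emph{wire}. Each site $u$ holds two qubits, $(u,0)$ and $(u,1)$. When qubit $(u,\alpha)$ is in the state $\ket1$, we say that $u$ holds a particle with logical value $\alpha$. Let $n_u\in\{0,1,2\}$ count the particles at $u$. There may also be stationary \emph{memory} qubits off the lattice.

The plaquette $p=(j,r)$, in column $j$ and row $r$, has corners $(j\pm\frac12,r\pm\frac12)$. It is black if $j+r$ is even and white otherwise. Label its lower left, lower right, upper left and upper right corners by $1,2,3,4$. Let $\lambda_p=n_1+n_3$ and $\rho_p=n_2+n_4$ count the particles on its left and right sides. Each black plaquette is assigned a unitary $U_p$, which acts on the logical qubits of its two wires and possibly on some memory. Define
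\begin{equation}
\label{fp}
F_p=\sum_{\alpha,\beta,\gamma,\delta\in\{0,1\}}\sigma^+_{3\alpha}\sigma^+_{4\beta}\sigma^-_{1\gamma}\sigma^-_{2\delta}\otimes\bra{\alpha\beta}U_p\ket{\gamma\delta},
\end{equation}
where $\sigma^+=\ket1\bra0$, $\sigma^-=\ket0\bra1$, and the last factor is an operator on the memory. Thus $F_p$ carries two particles upward across $p$ and applies $U_p$. The Hamiltonian is
\begin{equation}
\label{ham}
H=-\sum_{p\ \mathrm{black}}(F_p+F_p^\dag)+\frac{2a}{N}\sum_u n_u
+32\sum_{p\ \mathrm{black}}\left[\binom{\lambda_p}{2}+\binom{\rho_p}{2}\right]
+4\sum_{p\ \mathrm{white}}(\lambda_p-\rho_p)^2,
\end{equation}
where
\begin{equation}
a=\frac{1}{\sin(\pi/N)},\qquad \frac N\pi\leq a\leq\frac N2.
\end{equation}
The last three sums consist of one- and two-qubit terms with bounded coefficients.

A \emph{string} is a sequence of integer heights $h=(h_j)_{j\in\mathbb{Z}_N}$ with $j+h_j$ odd and slopes $z_j=h_{j+1}-h_j=\pm1$. It represents the configuration with one particle on each wire, at the sites $(j+\frac12,\frac12(h_j+h_{j+1}))$. We write $\ket h\ket\xi$ for this configuration when the $N$ logical qubits and the memory are in the state $\ket\xi$. On such states the last two sums in \eq{ham} vanish and the second equals $2a$. The term $F_{(j,r)}$ acts only if $h_j$ is a local minimum with $h_j\equiv r-1 \pmod M$, and it then raises $h_j$ by 2.

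For the moment, set the gates aside and let the heights range over all of $\mathbb Z$. The string then evolves under
\begin{equation}
H_0=2a-F_0-F_0^\dag,
\end{equation}
where $F_0$ is the sum of all ways to raise a local minimum by 2. A string has at most $N/2$ local minima and $N/2$ local maxima, so $\|H_0\|\leq2N$.

Raising a minimum turns an adjacent pair of slopes $(-,+)$ into $(+,-)$. Write $z\to z'$ for such a step. Appendix \ref{app:fermions} gives a positive function $\phi$ on slope sequences with $N/2$ minus signs, satisfying $\sum_z\phi(z)^2=1$ and
\begin{equation}
\label{sea}
\sum_{z':\,z'\to z}\phi(z')=\sum_{z':\,z\to z'}\phi(z')=a\,\phi(z).
\end{equation}
The integer $x(h)=\frac12\sum_jh_j$ increases by one with every step. Define
\begin{equation}
\label{clockstate}
\ket x=\sqrt N\sum_{h:\,x(h)=x}\phi(z(h))\ket h.
\end{equation}
By \eq{sea}, $F_0\ket x=a\ket{x+1}$ and $F_0^\dag\ket{x+1}=a\ket x$. Evaluating $\bra{x+1}F_0\ket x$ in both ways shows that all the $\ket x$ have equal norm. Strings with the same slopes differ by an even vertical shift, and a shift by 2 changes $x$ by $N$. So each slope sequence occurs exactly once among $\ket0,\ldots,\ket{N-1}$, and the common norm is 1. The states $\ket x$ are therefore orthonormal, and
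\begin{equation}
\label{clock}
H_0\ket x=a\big(2\ket x-\ket{x+1}-\ket{x-1}\big).
\end{equation}
This is the clock of \cite{J17}, running $a$ times faster.

\section{Ground Energy}
\label{sec:ground}

The spectrum of \eq{clock} begins at zero. However, $H$ is not presented as a sum of positive terms, and its Hilbert space also contains multiple strings, broken strings and doubly occupied sites. In this section we show that $H\geq0$ for every choice of the $U_p$. The state with no particles has energy zero, so the ground energy is exactly zero.

For black $p$, the operator $F_p$ commutes with $\lambda_p$ and $\rho_p$ and vanishes if either is zero. Also $\|F_p+F_p^\dag\|\leq32$, since \eq{fp} has 16 terms. Therefore
\begin{equation}
-(F_p+F_p^\dag)+32\left[\binom{\lambda_p}{2}+\binom{\rho_p}{2}\right]\geq-(F_p'+F_p'^\dag),
\end{equation}
where $F_p'$ is $F_p$ restricted to $\lambda_p=\rho_p=1$. The operator $F_p'$ takes the occupations $(n_1,n_2,n_3,n_4)=(1,1,0,0)$ isometrically to $(0,0,1,1)$ and annihilates all others. In particular, $\|F_p'+F_p'^\dag\|\leq1$. Call this change of occupations, or its reverse, a \emph{move}.

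Moves conserve the \emph{charge} $\lambda_p-\rho_p$ of every white plaquette, so we may fix all the charges. A white plaquette with nonzero charge contributes at least 4 to the energy, which pays for discarding the terms $-(F_p'+F_p'^\dag)$ of its four black neighbors. It remains to consider moves at black plaquettes whose four white neighbors are neutral.

Write $c\sim c'$ if two occupation patterns differ by such a move, and decompose a state by occupation pattern as $\Psi=\sum_c\Psi_c$. For any positive function $\Phi$, the inequality of arithmetic and geometric means bounds the magnitude of the remaining hopping energy by
\begin{equation}
\sum_c\sum_{c'\sim c}\|\Psi_c\|\|\Psi_{c'}\|\leq\sum_c\|\Psi_c\|^2\sum_{c'\sim c}\frac{\Phi(c')}{\Phi(c)}.
\end{equation}
Thus it suffices to find $\Phi$ such that
\begin{equation}
\label{schur}
\sum_{c'\sim c}\Phi(c')\leq\frac{2a}{N}\,|c|\,\Phi(c),
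\end{equation}
where $|c|$ is the number of particles in $c$.

To do this we divide the particles into strands. Each site is a corner of exactly two white plaquettes, one in the column to its left and one in the column to its right. Give a particle slope $+$ if the right one is higher, and slope $-$ otherwise. In each neutral white plaquette, link the $i$th highest particle on the left side to the $i$th highest on the right side. (Two particles on one site are put in a fixed order. Moves neither create nor disturb such a site.) Each particle has at most one link in each direction, so the particles form open and closed strands. The length of a closed strand is a multiple of $N$.

A move preserves every link. To see this, consider an upward move at $p$. In the white plaquette below $p$, the two moving particles are initially the highest on their sides. They are therefore linked to each other, and removing them leaves the other links unchanged. In the plaquette above $p$ they end as the lowest on their sides, with the same conclusion. In the plaquettes to the left and right of $p$, the moving particle is alone on its side both before and after. So the only effect of the move on the strands is to exchange the unequal slopes of two linked particles. Distinct moves use distinct links.

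For a strand of $m$ particles, consider the adjacency matrix on its slope sequences in which \emph{all} exchanges of adjacent unequal slopes are allowed. By appendix \ref{app:fermions}, this matrix has a positive eigenvector for each number of minus signs. For an open strand the eigenvalue is at most $2m/\pi\leq2am/N$. For a closed strand the eigenvector is rotation invariant and the eigenvalue is at most $2/\sin(\pi/m)$. This is again at most $2am/N$, because $m\geq N$ and $m\sin(\pi/m)$ increases with $m$.

Let $\Phi(c)$ be the product of these eigenvectors over the strands of $c$. The moves available from $c$ are a subset of the exchanges in its strands, so summing the eigenvalue bounds gives \eq{schur}. This proves $H\geq0$.

\section{Roughness}
\label{sec:rough}

Different parts of the string show different times. In this section we show that in the states $\ket x$ they agree to within a logarithm. Let $P$ project onto strings with $\max_jh_j-\min_jh_j\leq s$. We claim that
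\begin{equation}
\label{tail}
\|(\id-P)\ket x\|^2\leq N^4e^{-s/2}.
\end{equation}
For $s\geq N/2$ the left side is zero.

By appendix \ref{app:fermions}, under the distribution $\phi^2$ the positions of the minus signs form a determinantal point process with the projection kernel
\begin{equation}
\label{kernel}
K(j,j')=\frac{\sin(\pi(j-j')/2)}{N\sin(\pi(j-j')/N)},\qquad K(j,j)=\frac12.
\end{equation}
At cyclic distance $q\geq1$ we have $|K|\leq1/(2q)$. Let $X$ be the number of minus signs in a cyclic interval $I$. Its mean is $|I|/2$. At most $2q$ pairs with $j\in I$ and $j'\notin I$ are at distance $q$, so
\begin{equation}
\mathrm{Var}\,X=\sum_{j\in I,\,j'\notin I}|K(j,j')|^2\leq\sum_{q=1}^{N/2}\frac{1}{2q}\leq\frac{1+\ln N}{2}.
\end{equation}
For a determinantal process with Hermitian kernel, the number of points in a fixed set is distributed as a sum of independent Bernoulli variables \cite[Theorem 7]{HKPV06}. Applying $e^y\leq1+y+y^2$, valid for $|y|\leq1$, to each centered summand gives
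\begin{equation}
\mathbb{E}\,e^{|I|/2-X}\leq e^{\mathrm{Var}\,X}\leq\sqrt{eN}.
\end{equation}
The height gained across $I$ is $|I|-2X$. By Markov's inequality it exceeds $s$ with probability at most $\sqrt{eN}e^{-s/2}$. There are at most $N^2$ intervals, and by \eq{clockstate} a slope sequence $z$ has probability at most $N\phi(z)^2$ in the state $\ket x$. Since $N>e$, this proves \eq{tail}.

\section{Dispersion}
\label{sec:dispersion}

We now restore the gates and propagate a wavepacket through them. Take $M=8R$, and suppose that the following hold for some $s$.
\begin{enumerate}
\item[(a)] $U_p=\id$ outside the rows $3R<r\leq4R$.
\item[(b)] Plaquettes in different columns that use a common memory qubit are more than $s$ rows apart.
\item[(c)] $\min\{N/2,\ 16\ln(NR)\}\leq s\leq R-3$.
\end{enumerate}
Let $U$ be the product of the $U_p$ in order of increasing row, and let $R$ exceed a constant depending on $\epsilon$. We show that for every $T\geq\pi R$ there are string states $\ket{\mathrm{in}}$ and $\ket{\mathrm{out}}$, independent of the gates, such that for all unit vectors $\ket\xi$
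\begin{equation}
\label{master}
\big\|e^{-iHT}\ket{\mathrm{in}}\ket\xi-\ket{\mathrm{out}}U\ket\xi\big\|\leq\epsilon,\qquad
\E=O\!\left(\frac{NR^2}{T^2}+\frac1T\right),\qquad\Delta E=O\!\left(\frac1T\right).
\end{equation}
For large $T$, the Hamiltonian here is first multiplied by a factor smaller than one.

We begin by removing the gates through a change of basis. For a string with all heights strictly between 0 and $M$, let $W(h)$ be the product of the $U_{(j,r)}$ with $0\leq r<h_j$, in order of increasing row. Define the isometry $V\ket h\ket\xi=\ket hW(h)\ket\xi$ on these strings.

Suppose $h$ lies in the range of $P$ and has mean height in $[R,6R]$. By (c), $V$ is defined on $h$ and on all strings one step away from it. Consider a step in either direction at $p=(j,r)$, so that $h_{j\pm1}=r$. Any other plaquette $(j',r')$ below the string with $r'\geq r$ has $j'\notin\{j,j\pm1\}$ and $r'<h_{j'}\leq r+s$. It shares no wire with $p$, and by (b) it shares no memory. Hence $U_p$ commutes with all later factors, and the upper and lower strings of the step satisfy $W(h_{\mathrm{upper}})=U_pW(h_{\mathrm{lower}})$. It follows that
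\begin{equation}
\label{intertwine}
HV\ket h\ket\xi=VH_0\ket h\ket\xi.
\end{equation}

Next we choose the wavepacket. Assume at first that $T\leq NR^2$. Let $L=NR/2$, which is the change in $x$ that raises the mean height by $R$. Set $v=4L/T$. Since $T\geq\pi R$ we have $v\leq2a$, so $v=2a\sin k$ for some $k\in(0,\pi/2]$. The corresponding energy is
\begin{equation}
\label{omega}
\omega=2a(1-\cos k)\leq2a\sin^2k=\frac{v^2}{2a}\leq\frac{2\pi NR^2}{T^2}.
\end{equation}
Let $g(y)=\sqrt{8/(3L)}\sin^2(\pi y/L)$ for $L\leq y\leq2L$, and $g(y)=0$ otherwise. Define
\begin{equation}
\ket{\chi_t}=\sum_xe^{i(kx-\omega t)}g(x-vt)\ket x.
\end{equation}
This has norm 1 at $t=0$ and norm $O(1)$ at all times. The derivative $g'$ is $O(L^{-3/2})$ and has Lipschitz constant $O(L^{-5/2})$, so $g(y\pm1)=g(y)\pm g'(y)+O(L^{-5/2})$. By \eq{clock},
\begin{equation}
\bra xH_0\ket{\chi_t}=e^{i(kx-\omega t)}\left[\omega g(x-vt)-ivg'(x-vt)+O(aL^{-5/2})\right].
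\end{equation}
The first two terms are exactly $i\partial_t\langle x|\chi_t\rangle$, and only $O(L)$ values of $x$ contribute. Using $a/L^2=O(1/(NR^2))$ and $v/L=4/T$, we obtain
\begin{equation}
\label{residual}
\|(H_0-i\partial_t)\ket{\chi_t}\|=O\!\left(\frac1{NR^2}\right),\qquad
\|(H_0-\omega)\ket{\chi_0}\|=O\!\left(\frac1T\right).
\end{equation}

It remains to discard the rough strings. By \eq{tail} and (c), $\|(\id-P)\ket x\|\leq(NR)^{-2}$. Since $P$ preserves the value of $x$, the same bound holds for every unit vector in the span of the $\ket x$. That span is invariant under $H_0$, and $[H_0,P]=(\id-P)H_0-H_0(\id-P)$, so
\begin{equation}
\label{comm}
\|[H_0,P]\ket{\chi_t}\|\leq2\|H_0\|(NR)^{-2}\|\chi_t\|=O\!\left(\frac1{NR^2}\right).
\end{equation}
Put $\ket{\Psi_t}=VP\ket{\chi_t}\ket\xi$. For $0\leq t\leq T$ all strings in this state have mean height in $[R,6R]$. Therefore \eq{intertwine}, \eq{residual} and \eq{comm} give
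\begin{equation}
\label{fullresidual}
\|(H-i\partial_t)\ket{\Psi_t}\|=O\!\left(\frac1{NR^2}\right),\qquad
\|(H-\omega)\ket{\Psi_0}\|=O\!\left(\frac1T\right).
\end{equation}

At $t=0$ every height is at most $2R+s<3R$, so $W(h)=\id$. At $t=T$ every height is at least $5R-s>4R$, so $W(h)=U$. Let $\ket{\mathrm{in}}$ and $\ket{\mathrm{out}}$ be the normalizations of $P\ket{\chi_0}$ and $P\ket{\chi_T}$. These two vectors differ only by a phase and a shift of $4R$ rows, and their common norm is at least $1/2$.

Integrating the derivative of $e^{iHt}\ket{\Psi_t}$ and using the first bound in \eq{fullresidual}, the error in \eq{master} is $O(T/(NR^2))$. The second bound gives $\Delta E=O(1/T)$. Because the ground energy is zero, it also gives $\E\leq\omega+O(1/T)$. With \eq{omega}, this proves \eq{master} for $\pi R\leq T\leq T_*$, where $T_*$ is a small constant multiple of $\epsilon NR^2$. For $T>T_*$, use the wavepacket for $T_*$ and multiply $H$ by $T_*/T$. Both energies are then $O(1/T)$, which completes the proof.

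\section{Spatially Local Construction}
\label{sec:local}

For a circuit of depth $D$ with nearest-neighbor gates on a line of $n$ qubits, no memory is needed. Take $N=4\lceil n/4\rceil$ and let the particles carry the qubits of the circuit. Each layer fits into two rows of black plaquettes, one for the even bonds and one for the odd bonds. Condition (b) is vacuous, and (a) and (c) hold with $s=R-3$ for some $R=O(D+\log n)$.

Every term of $H$ then acts on at most four qubits of a single plaquette. Folding the torus in half along each direction gives a planar lattice with a constant number of qubits per site and interactions of constant range. If $D\geq\log n$, there are $O(nD)$ qubits and $NR^2=O(nD^2)$. For $G=\Theta(nD)$, \eq{master} is thus \eq{main} with $\ell=1$.

For example, take $D=n$. The two-dimensional construction of \cite{J17} has $\E,\Delta E=O(1/T)$ at $T\sim n^4$, while the present one achieves this at $T\sim n^3$. With the same Hamiltonian and a larger initial momentum we can take $T=n^{7/4}$. Then $\fc\sim n^{1/4}$, $\E=O(n^{-1/2})$ and $\Delta E=O(n^{-7/4})$.

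\section{Arbitrary Connectivity}
\label{sec:general}

Routing a general circuit onto a line can multiply its depth by $n$. In this section we avoid that cost and prove \eq{main}. The data are kept in memory, and the string is used to trigger the gates. By \sect{sec:rough}, a pause of logarithmically many rows between layers keeps distant gates in the correct order.

Assign one memory qubit to each input of the circuit and to each of the two outputs of each gate. Each memory qubit is then written by at most one gate and read by at most one. The logical qubits on the wires start in $\ket0$, as do all memory qubits other than the circuit inputs.

A gate is executed by four consecutive black plaquettes in an even column. The first swaps one input of the gate onto the left wire. The second swaps the other input onto the right wire and then applies the gate to the two wires. The third and fourth swap the results into the two output qubits, which returns the wires to $\ket0$. Distinct even columns use disjoint wires. Each plaquette uses at most one memory qubit and each memory qubit is used by at most two plaquettes, so $H$ is 5-local with bounded interactions.

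Let $w=\lceil G/D\rceil$. As in Brent's scheduling argument \cite{B74}, we can split the layers into at most $G/w+D\leq2D$ batches, each with at most $w$ gates from a single layer. Set
\begin{equation}
b=\lceil\ell\rceil,\qquad N=4\left\lceil\frac{w}{2b}\right\rceil,\qquad s=Cb,\qquad R=2D(8b+s),
\end{equation}
where $C$ is a large integer constant. A batch fits into $8b$ rows, with up to $b$ gates in each of the $N/2$ even columns. Follow each batch by $s$ rows of identities. Gates that share a memory qubit lie in different batches, so (a) and (b) hold.

For (c), note that $s\leq R-3$ and $N=O(w/\ell)$. If $\ell=\sqrt{G/D}$, then $N=O(\ell)$, so $s\geq N/2$ for large $C$. If $\ell=\log_2G$, then $NR=O(CG)$, so $s\geq16\ln(NR)$ for large $C$. In both cases
\begin{equation}
R=O(\ell D),\qquad NR=O(G),\qquad NR^2=O(\ell GD).
\end{equation}
The number of qubits is $16NR+n+2G=O(n+G)$, and \eq{master} becomes \eq{main}.

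\section{Matching Speed Limit}
\label{sec:limit}

In this section we prove \eq{limit}. We use a time-independent version of the Hamiltonian oracle model \cite{FG98}. A machine has a finite-dimensional Hilbert space, and the gates $U_g$ enter its Hamiltonian as
\begin{equation}
\label{blackbox}
H=H_{\mathrm{free}}+\sum_g\big[A_g(U_g\otimes\id)B_g+\mathrm{h.c.}\big],\qquad\|A_g\|\|B_g\|\leq J.
\end{equation}
Here $A_g$ and $B_g$ are linear maps, and the identity acts on an auxiliary space of any dimension. This allows a gate to appear in several terms of total strength $J$. The maps $A_g$ and $B_g$, the operator $H_{\mathrm{free}}$, the initial state $\ket\psi$ and the final projective measurement do not depend on the gates. No bound is placed on the norm or locality of $H_{\mathrm{free}}$. The constructions above and those of \cite{J17} have this form with $J=O(1)$.

The hard circuit consists of $w$ chains of $D$ gates, so $G=wD$. Chain $i$ has $d$-dimensional registers numbered $0,\ldots,D$, all initially zero, and passwords $\kappa_{i,1},\ldots,\kappa_{i,D}\in\mathbb Z_d$. Put $\kappa_{i,0}=0$. Gate $(i,r)$ adds $\kappa_{i,r}$ to register $r$ if register $r-1$ holds $\kappa_{i,r-1}$, and otherwise does nothing. The circuit thus outputs the $\kappa_{i,D}$. Take
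\begin{equation}
\label{dsize}
d\geq10^8G^2(1+JT)^4,
\end{equation}
so that gates on $O(\log(G(1+JT)))$ qubits suffice. Suppose that, for every choice $\kappa$ of passwords, the measurement at time $T$ gives the correct output with probability at least $2/3$. We show that \eq{limit} holds, where $\E$ and $\Delta E$ denote the maxima over $\kappa$.

Energy enters through the following inequality. For any Hamiltonian $H\geq0$ and any Hermitian $Q$,
\begin{equation}
\label{rate}
\left|\frac{d\langle Q\rangle}{dt}\right|^2\leq2\,\langle H\rangle\,\big\|[Q,[Q,H]]\big\|.
\end{equation}
To prove it, let $f(\theta)=\langle e^{i\theta Q}He^{-i\theta Q}\rangle$. Then $f\geq0$, $|f'(0)|=|d\langle Q\rangle/dt|$ and $|f''|\leq\|[Q,[Q,H]]\|$. So the quadratic $f(0)+\theta f'(0)+\frac12\theta^2\|[Q,[Q,H]]\|$ is nonnegative for all $\theta$, which is \eq{rate}. This is the familiar twist argument \cite{Bohm49, LSM61}. Related speed limits for observables appear in \cite{H22, N26}, and a similar square root governs low-energy simulation \cite{LC17, ZS24}.

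We apply \eq{rate} with $Q$ measuring how far the chains have been followed. To define $Q$ we hold the passwords in superposition, following Zhandry \cite{Z19} and the sequentiality proofs of \cite{CFHL21, CCH23}. Add a register for each password, initially in the uniform superposition $\ket+$, and evolve under
\begin{equation}
\widehat H=\sum_\kappa\ket\kappa\bra\kappa\otimes\big(H_\kappa-\bra\psi H_\kappa\ket\psi+\E\big).
\end{equation}
The added scalars change only a phase for each $\kappa$, so the success probability is still at least $2/3$. By the definition of $\E$ we have $\widehat H\geq0$. The initial expectation of $\widehat H$ is $\E$.

Fix a chain and drop its index. Let $\Gamma_r=\sum_\kappa\ket\kappa\bra\kappa\otimes(U_r-\id)\otimes\id$, which has norm at most 2. Apart from an operator on the machine alone, $\widehat H$ is the sum over all gates of
\begin{equation}
K_r=A_r\Gamma_rB_r-\bra\psi A_r\Gamma_rB_r\ket\psi+\mathrm{h.c.},\qquad\|K_r\|\leq8J.
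\end{equation}
The second term here is an operator on the password registers.

Let $\Pi_r=\id-\ket+\bra+$ act on password register $r$, and put $\Pi_0=\id$. We have $\Gamma_r=Z\Gamma_rZ$, where $Z$ projects onto the event that the control register of the gate holds $\kappa_{r-1}$. Since $\|Z(\id-\Pi_{r-1})\|\leq d^{-1/2}$, it follows that $\|\Gamma_r-\Pi_{r-1}\Gamma_r\Pi_{r-1}\|\leq4d^{-1/2}$. Form $\widetilde H$ from $\widehat H$ by replacing every $K_r$ with $\widetilde K_r=\Pi_{r-1}K_r\Pi_{r-1}$. Then
\begin{equation}
\|\widetilde H-\widehat H\|\leq\eta,\qquad\eta=16GJd^{-1/2}.
\end{equation}
Consequently $\widetilde H+\eta\geq0$, its expectation is at most $\E+2\eta$, and the states evolved under $\widetilde H$ and $\widehat H$ differ by at most $\eta T$.

Let $\Lambda_r=\id-\prod_{q=r}^D(\id-\Pi_q)$, so that $\id=\Lambda_0\geq\Lambda_1\geq\cdots\geq\Lambda_{D+1}=0$. Let $Q$ be the sum of $\Lambda_1+\cdots+\Lambda_D$ over all chains. The term $\widetilde K_r$ commutes with $\Lambda_q$ for $q>r$, since it does not act on those password registers. It also commutes with $\Lambda_q$ for $q<r$, since then $\Lambda_q\Pi_{r-1}=\Pi_{r-1}$. Hence, with $Y_r=\Lambda_r\widetilde K_r(\id-\Lambda_r)$,
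\begin{equation}
[Q,\widetilde K_r]=Y_r-Y_r^\dag,\qquad[Q,[Q,\widetilde K_r]]=Y_r+Y_r^\dag.
\end{equation}
The same two facts give $Y_r=(\Lambda_r-\Lambda_{r+1})Y_r(\Lambda_{r-1}-\Lambda_r)$. The $Y_r$ of one chain thus have mutually orthogonal supports and mutually orthogonal ranges, so $\|\sum_rY_r\|\leq8J$. Summing over chains,
\begin{equation}
\label{norms}
\|[Q,\widetilde H]\|\leq16wJ,\qquad\|[Q,[Q,\widetilde H]]\|\leq16wJ.
\end{equation}

Initially $Q=0$. Let $\widetilde\Psi$ be the state at time $T$ under $\widetilde H$, and let $S$ project onto the event that the machine's answer for a given chain equals its last password. Then $\|S(\id-\Pi_D)\|\leq d^{-1/2}$, so
\begin{equation}
\sqrt{2/3}\leq\eta T+\|S\widetilde\Psi\|\leq\eta T+d^{-1/2}+\|\Pi_D\widetilde\Psi\|.
\end{equation}
By \eq{dsize}, $\|\Pi_D\widetilde\Psi\|^2\geq1/2$. Since $\Lambda_r\geq\Pi_D$ for all $r\leq D$, we have $\langle Q\rangle\geq G/2$ at time $T$. The first bound in \eq{norms} now gives $G/2\leq16wJT$, that is, $T\geq D/(32J)$. The second bound, with \eq{rate} applied to $\widetilde H+\eta$, gives
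\begin{equation}
\frac{G^2}{4T^2}\leq32wJ\big(\E+2\eta\big),\qquad\textrm{that is,}\qquad\E+2\eta\geq\frac{GD}{128JT^2}.
\end{equation}
By \eq{dsize}, $2\eta\leq1/(256JT^2)$, so $\E\geq GD/(256JT^2)$.

The remaining two bounds are versions of \eq{qsl}. For some $\kappa$, measuring $\ket\psi$ itself gives the correct output with probability at most $1/d$. For this $\kappa$, $|\bra\psi e^{-iHT}\ket\psi|\leq d^{-1/2}+3^{-1/2}\leq2/3$. For any real $c$ it follows that
\begin{equation}
\frac13\leq\big\langle1-\cos((H-c)T)\big\rangle\leq T\big\langle|H-c|\big\rangle.
\end{equation}
Taking $c$ to be the ground energy gives $T\E\geq1/3$, and taking $c=\langle H\rangle$ gives $T\Delta E\geq1/3$. This completes the proof of \eq{limit}.

These circuits can be run at the limit. Treat their registers as memory and place each chain in its own even column, one gate per black plaquette. No memory is shared between columns, so (a)--(c) hold with $N=O(w)$ and $R=O(D+\log w)$, independently of $d$. For $D\geq\log G$, \eq{master} then agrees with \eq{limit} up to constant factors.

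\section{Conclusion and Open Problems}
\label{sec:conclusion}

Bounds on $\E$, $\Delta E$ and the interaction strength do not together bound the number of gates executed per unit time. They do so, for black-box gates, once the average parallelism $w=G/D$ of the circuit is also specified. The best worst-case clock speed is then
\begin{equation}
\fc\sim\min\Big\{wJ,\ \sqrt{wJ\E},\ G\E,\ G\,\Delta E\Big\},
\end{equation}
up to at most a logarithmic factor. The last two entries are the limits reached in \cite{J17}. The second is an energy-dependent limit that holds however long the computation is. For $w=1$ it shows that the time $G^2$ in \cite{J17} cannot be improved by any black-box method.

We do not know whether the factor $\ell$ in \eq{main} can be removed for all circuits. It comes from the roughness of the string, so a stiffer clock with the same collective hopping amplitude would reduce it. Our lower bound uses gates on logarithmically many qubits, and it limits the total coupling to each gate. It would be interesting to know whether it survives when each gate may be installed many times but the whole Hamiltonian must have bounded interactions.

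As in \cite{J17}, we have not charged for preparing the clock state, which is independent of the gates and is returned, shifted, at the end. We have also assumed exact couplings and no noise. The question raised there of whether computation at vanishing energy can be made fault tolerant remains open.

\appendix

\section{Hopping on a Ring and on a Segment}
\label{app:fermions}

This appendix collects the standard free-fermion facts \cite{LSM61} used above. Consider a ring of $m$ slopes with $\mu$ minus signs, at positions $y_1<\cdots<y_\mu<y_1+m$. Let $k_q=\frac{2\pi}{m}(q-\frac{\mu+1}{2})$ for $q=1,\ldots,\mu$. By the Vandermonde formula,
\begin{equation}
\Omega(y)=m^{-\mu/2}\det\big[e^{ik_qy_j}\big]_{q,j}=\textrm{const}\times\prod_{j<j'}\sin\frac{\pi(y_{j'}-y_j)}{m}.
\end{equation}
The product is positive, depends only on the set of positions modulo $m$, and is invariant under rotations. It vanishes if shifting one position by $\pm1$ causes a collision. Expanding the determinant gives
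\begin{equation}
\sum_{j=1}^\mu\Omega(y_1,\ldots,y_j\pm1,\ldots,y_\mu)=\Big(\sum_qe^{\pm ik_q}\Big)\Omega(y)=\frac{\sin(\pi\mu/m)}{\sin(\pi/m)}\,\Omega(y).
\end{equation}
So $|\Omega|$ is a positive eigenvector of the forward and backward steps separately. It is an eigenvector of their sum with eigenvalue at most $2/\sin(\pi/m)$. Taking $m=N$, $\mu=N/2$ and $\phi=|\Omega|$ gives \eq{sea}. The vectors $m^{-1/2}e^{ik_qy}$ are orthonormal, so $\sum_z\phi(z)^2=1$ by the Cauchy-Binet formula. Moreover, $\phi^2=\det[K(y_j,y_{j'})]$ with $K(y,y')=N^{-1}\sum_qe^{ik_q(y-y')}$, which is \eq{kernel}.

On an open segment of $m$ slopes with a fixed number of minus signs, the exchange matrix has a positive top eigenvector by the Perron-Frobenius theorem. By the Jordan-Wigner transformation, its eigenvalues are sums of distinct numbers from the list $2\cos(\pi q/(m+1))$, $q=1,\ldots,m$. With $\theta=\pi/(2m+2)$, the top eigenvalue is therefore at most
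\begin{equation}
\sum_{q=1}^{\lfloor m/2\rfloor}2\cos(2q\theta)\leq\frac1{\sin\theta}-1\leq\frac1\theta-\frac2\pi=\frac{2m}{\pi}.
\end{equation}
The first inequality follows by summing the Dirichlet kernel. The second holds because $1/\sin\theta-1/\theta$ increases on $(0,\pi/2]$ to the value $1-2/\pi$.

\end{document}
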